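\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\vA}{\mathcal{A}}
\newcommand{\vD}{\mathcal{D}}
\newcommand{\vF}{\mathcal{F}}
\newcommand{\vP}{\mathcal{P}}
\newcommand{\vT}{\mathcal{T}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inp}[1]{\langle #1\rangle}
\newcommand{\res}{\mathrm{res}}
\newcommand{\lr}{\mathrm{lr}}
\newcommand{\si}{\mathrm{si}}
\newcommand{\pp}{\mathrm{pp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
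\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\title[Hard-core $N$-body systems with $L^p$ tails]{Absence of positive eigenvalues for hard-core $N$-body systems with $L^p$ tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exclude positive eigenvalues for systems of any number of $d$-dimensional particles, with or without hard cores, whose pair-potentials have tails that are $O(|y|^{-1})$ and belong to $L^{(d+1)/2}$. Coulomb terms may be added. The tails need not be small or regular, and the exponent, that of the one-body theorem of Koch and Tataru, is optimal. For smaller exponents the tails may decay somewhat more slowly than $|y|^{-1}$, and we also exclude singular continuous spectrum. The proofs combine a Fourier restriction estimate with an induction over subsystems.
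\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}\label{sec:intro}

Let $N$ particles move in $\R^d$, $d\ge2$, according to the Hamiltonian
\begin{equation}\label{eq:H}
H=\sum_{j=1}^N\Big(-\frac1{2m_j}\Delta_{x_j}+V_j(x_j)\Big)+\sum_{1\le i<j\le N}V_{ij}(x_i-x_j),
\end{equation}
possibly with Dirichlet conditions describing hard cores. We ask how small the potentials must be at infinity, if no regularity is imposed there, for $H$ to be free of positive eigenvalues. For $N=1$ Kato's condition $V=o(|y|^{-1})$ suffices \cite{Ka}, while $V=O(|y|^{-1})$ does not. There is also a sharp answer in terms of integrability. Koch and Tataru \cite{KT} proved that $V\in L^{(d+1)/2}$ suffices, and an example of Ionescu and Jerison \cite{IJ}, which is $O(|y|^{-1})$, shows that no larger exponent does. For $N\ge2$ the results known to us do not go beyond Kato's rate for rough tails of arbitrary size. We show that for tails of order $O(|y|^{-1})$ the critical exponent is $(d+1)/2$ for every $N$. In three dimensions this is square integrability.

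\subsection{Hard-core systems with pair interactions}

Let $\bE$ be a Euclidean space of dimension $N$, and let $\vP$ be a finite set of pairwise non-parallel unit vectors spanning $\bE$. The configuration space is $\bX=\bE\otimes\R^d$. For $e\in\bE$ and $x\in\bX$ we denote by $x^e\in\R^d$ the contraction of $x$ with $e$, and we use the same notation for vector fields. The set $\vA$ of \emph{cluster decompositions} consists of all $a\subset\vP$ with $a=\vP\cap\bE^a$, where $\bE^a=\operatorname{span}a$. It contains $a_{\min}=\emptyset$ and $a_{\max}=\vP$. We put $\bX^a=\bE^a\otimes\R^d$ and $\bX_a=(\bX^a)^\perp$. The corresponding orthogonal projections $\pi^a,\pi_a$ split $x=x^a\oplus x_a$ and $p=-\i\nabla=p^a\oplus p_a$.

For each $e\in\vP$ we are given a compact, possibly empty, set $\Theta_e\subset\R^d$ and a real potential $V_e$ on $\R^d$. For $a\ne a_{\min}$ let
\[
\Omega^a=\{x\in\bX^a\mid x^e\notin\Theta_e\text{ for all }e\in a\},\qquad H^a=(p^a)^2+\sum_{e\in a}V_e(x^e).
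\]
Under the conditions below $H^a$ is self-adjoint on $L^2(\Omega^a)$ with form domain $H^1_0(\Omega^a)$. We set $H^{a_{\min}}=0$ on $\C$, $H_a=H^a+p_a^2$, $H=H^{a_{\max}}$ and $\Omega=\Omega^{a_{\max}}$. The set of thresholds is
\[
\vT=\bigcup_{a\ne a_{\max}}\sigma_{\pp}(H^a).
\]
The operator \eqref{eq:H} takes this form in the coordinates $\sqrt{2m_j}\,x_j$. So does a translation invariant system of $N+1$ particles with its center of mass removed.

\subsection{Conditions and results}

We measure a function $W$ on $\R^d$ by the least constant $\|W\|_{\res}$ for which
\begin{equation}\label{eq:res}
\int|W(y)|\,\Big|\int_{|\xi|=k}\e^{\i y\cdot\xi}g(\xi)\,\d S(\xi)\Big|^2\d y\le\inp{k}\,\|W\|_{\res}\int_{|\xi|=k}|g|^2\,\d S
\end{equation}
for all $k>0$ and all $g$. Here $\inp{k}=(1+k^2)^{1/2}$. This norm is translation invariant. By the Stein--Tomas theorem \cite{St}, the Agmon--H\"ormander trace estimate \cite{AH} and scaling,
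\begin{equation}\label{eq:ST}
\|W\|_{\res}\le C\|W\|_{L^{(d+1)/2}},\qquad\|W1_{\{|y|\le\rho\}}\|_{\res}\le C\rho\|W\|_{L^\infty}.
\end{equation}

Throughout the paper we suppose that $V_e=V_e^{\si}+V_e^{\lr}+U_e$ with real terms of the following kind. The singular part $V_e^{\si}$ has bounded support and is compact as an operator from $H^1_0(\R^d\setminus\Theta_e)$ to its dual. The long-range part $V_e^{\lr}$ is $C^1$, the tail $U_e$ is merely measurable, and
\begin{equation}\label{eq:size}
|V_e^{\lr}(y)|+|U_e(y)|\le C\inp{y}^{\kappa-1}
\end{equation}
for a number $\kappa\ge0$ specified below. We put
\[
\eta(\rho)=\max_{e\in\vP}\,\sup_{s\ge\rho}\Big(\sup_{|y|=s}s|\nabla V_e^{\lr}(y)|+\|U_e1_{\{s\le|y|\le2s\}}\|_{\res}\Big)
\]
and impose one of the following two conditions.

\begin{cond}\label{cond:A}
The bound \eqref{eq:size} holds with $\kappa=0$, and $\eta(\rho)\to0$ as $\rho\to\infty$.
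\end{cond}

\begin{cond}\label{cond:B}
For some $\theta\in(0,1]$ we have $\eta(\rho)=O(\rho^{-\theta})$, and \eqref{eq:size} holds with
\[
\kappa=\frac{\theta}{10}\Big(\frac{\theta}{8(d+N+1)}\Big)^N.
\]
\end{cond}

By \eqref{eq:ST}, Condition \ref{cond:A} admits any tail in $L^{(d+1)/2}$ which is $O(\inp{y}^{-1})$, as well as any bounded tail which is $o(|y|^{-1})$.

Let us recall what is known. The structure of the spectrum of $N$-body operators was determined by Perry, Sigal and Simon \cite{PSS} using Mourre's method \cite{Mo}, and positive eigenvalues were excluded by Froese and Herbst \cite{FH}. For hard cores the latter problem was raised by Griesemer \cite{Gri}. Ito and Skibsted solved it first for $N=2$ and strictly convex obstacles \cite{IS0}, and then in general \cite{IS1}. For conditions designed to be minimal within this approach we refer to \cite{ABG,AIIS}. The approach rests on the Mourre estimate, for which one requires $y\cdot\nabla V_e$ to be compact between suitable Sobolev spaces. Our conditions do not imply this. If $U_e$ equals $K|y|^{-1}\cos 2y_1$ on a sparse sequence of slowly growing balls, then $y\cdot\nabla U_e$ can remain of size $K$ at infinity, and $K$ is arbitrary. For one body, tails in $L^p$ are treated by $L^p$ estimates for the free operator \cite{GS,IJ,ISc,KT}. For many bodies the reference operator has to contain the interactions within clusters, whose behaviour near thresholds is unknown.

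Our main result reads as follows.

\begin{thm}\label{thm:main}
Suppose Condition \ref{cond:A} or Condition \ref{cond:B}.
\begin{enumerate}
\item\label{it:1} The set $\vT$ is closed and countable. Eigenvalues of $H$ outside $\vT$ have finite multiplicity, and eigenvalues can accumulate only in $\vT$.
\item\label{it:2} Let $H\phi=E\phi$ and $\alpha_0=\sup\{\alpha\ge0\mid\e^{\alpha|x|}\phi\in L^2\}$. If $\alpha_0<\infty$, then $E+\alpha_0^2\in\vT$. If $\alpha_0=\infty$, then $\phi$ has bounded support.
\item\label{it:3} Suppose that no $H^a$, $a\ne a_{\min}$, has a non-zero eigenstate of bounded support. Then $H$ has neither positive thresholds nor positive eigenvalues.
\end{enumerate}
\end{thm}

The hypothesis in (\ref{it:3}) is the usual unique continuation property, cf.\ \cite{IS0,AIIS}, and some such hypothesis is needed since obstacles can enclose cavities. By \cite[Section XIII.13]{RS} it holds if each $\Omega^a$ has an open subset of full measure, without bounded components, on which the potential is locally bounded. Nothing else is required of the shape or the regularity of the obstacles.

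\begin{thm}\label{thm:LAP}
Suppose Condition \ref{cond:B}. For each compact interval $I$ disjoint from $\vT\cup\sigma_{\pp}(H)$
\[
\sup_{\Re z\in I,\ 0<|\Im z|\le1}\|\inp{x}^{-1}(H-z)^{-1}\inp{x}^{-1}\|<\infty.
\]
In particular $H$ has no singular continuous spectrum.
\end{thm}

\begin{corollary}\label{cor:main}
Consider \eqref{eq:H} with hard cores that are absent or are balls centered at the origin of the variable in question. Suppose each potential has the form $c|y|^{-1}+U(y)$, where $c\in\R$ and $U$ may depend on the indices.
\begin{enumerate}
\item Suppose each $U$ is $O(\inp{y}^{-1})$ and either belongs to $L^{(d+1)/2}(\R^d)$ or is radial and belongs to $L^d(\R^d)$. Then $H$ has no positive eigenvalues.
\item Let $1\le p<(d+1)/2$, or let $1\le p<d$ and each $U$ be radial. There exists $\kappa=\kappa(p,d,N)>0$ such that, if each $U$ belongs to $L^p(\R^d)$ and is $O(\inp{y}^{\kappa-1})$, then $H$ has no positive eigenvalues and no singular continuous spectrum.
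\end{enumerate}
\end{corollary}

\begin{remarks}
\begin{enumerate}
\item Both exponents are optimal for every $N$. There are real potentials $U$ with $|U(y)|\le C(1+|y_1|+|y'|^2)^{-1}$, and radial ones with $|U(y)|\le C\inp{y}^{-1}$, such that $1$ is an eigenvalue of $-\Delta+U$; see \cite{IJ} and \cite[Theorems 2.1 and 2.2]{FS}. They are in $L^p$ for all $p>(d+1)/2$ and all $p>d$, respectively, and $\sum_j(-\Delta_{x_j}+U(x_j))$ has the eigenvalue $N$.
\item We do not obtain the full many-body analogue of \cite{KT}, which would involve no pointwise bound at all. We do not know whether \eqref{eq:size} can be dropped. Note also that \eqref{eq:size} restricts the long-range part more than \cite{IS0,AIIS} do.
\end{enumerate}
\end{remarks}

The new ingredient is Proposition \ref{prop:force}. It says that the mean force exerted by a tail at distance $\rho$ is $o(1/\rho)$ in any state which is almost stationary for a time of order $\rho$. There are two mechanisms. If the two interacting particles belong to small, isolated clusters, then the centers of mass move almost freely and \eqref{eq:res} applies. If one of them is loosely attached to a large cluster, we have no dispersive estimate. However, the derivative on the potential can then be taken along an internal direction of that cluster. The corresponding momentum is small by a virial estimate, and this estimate follows from Proposition \ref{prop:force} for fewer particles.

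Section \ref{sec:force} contains this induction. Theorem \ref{thm:main} is proved in Section \ref{sec:decay} and Theorem \ref{thm:LAP} in Section \ref{sec:LAP}. Appendix \ref{app:A} justifies our commutator formulas, and Corollary \ref{cor:main} is derived in Appendix \ref{app:B}.

\subsection{Geometric preliminaries}

\subsubsection{Notation}
Functions on $\Omega$ are extended by zero, and $\inp{S}_v=\inp{v,Sv}$. We write $W_e=V_e^{\lr}+U_e$ and $V^{\lr}=\sum_eV^{\lr}_e(x^e)$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[3/4,\infty)$, and let $\bar\chi=1-\chi$. Energies $\lambda$ range over $(-\infty,\Lambda]$, where $\Lambda$ is arbitrary but fixed, and constants may depend on $\Lambda$. For $T\ge1$ and $v\in\vD(H)$ we put
\[
\|v\|_T^2=\|v\|^2+T^2\|(H-\lambda)v\|^2 .
\]
As the potential is infinitesimally form bounded, $\|v\|_{H^1}\le C\|v\|_T$.

\subsubsection{The Graf function}
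The next lemma goes back to \cite{Gra,De}. Up to a rescaling it is stated in \cite[Lemma 1.2 and Subsection 1.3]{IS0}.

\begin{lemma}\label{lem:Graf}
There exist a smooth convex function $r_1:\bX\to(0,\infty)$, a smooth non-negative partition of unity $\{q_a\}_{a\in\vA}$ and $b\ge1$ such that, with $\omega_1=\nabla r_1^2/2$:
\begin{enumerate}
\item $\nabla\omega_1\ge\sum_aq_a\pi_a$.
\item $\pi^a\omega_1(x)=0$ if $|x^a|<1$.
\item On $\supp q_a$ one has $|x^a|<b$, and $|x^e|>1$ for all $e\in\vP\setminus a$.
\item\label{it:bdd} All the functions $\partial^\alpha q_a$ and $\partial^\alpha(x\cdot\nabla)^k(r_1^2-x^2)$ are bounded.
\end{enumerate}
\end{lemma}

We use the lemma for all subsystems, with a common $b$. Fix $R_0\ge2b$ such that all $\Theta_e$ and $\supp V_e^{\si}$ lie in $\{|y|<R_0/4\}$. For $R\ge R_0$ put $r(x)=Rr_1(x/R)$ and $\omega=\nabla r^2/2$. Then $\omega^e=0$ for $|x^e|<R$, and uniformly in $R$
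\begin{equation}\label{eq:r}
r\asymp R+|x|,\qquad|\nabla r|+r|\nabla^2r|\le C,\qquad|\partial^\alpha\omega|\le C_\alpha R^{1-|\alpha|}\quad(\alpha\ne0).
\end{equation}
In particular $|\omega^e|\le C|x^e|$. For fixed $R$ we have $|\nabla r|\to1$ at infinity.

\subsubsection{The commutator}
For a real vector field $Y$ let
\[
D_Y=Y\cdot\nabla+\tfrac12\dv Y,\qquad\vF_e(Y,v)=\int U_e(x^e)\dv(Y|v|^2)\,\d x.
\]
If $Y$ and $\nabla Y$ are bounded and $v\in H^1$, Fubini's theorem shows that
\begin{equation}\label{eq:only}
\vF_e(Y,v)\text{ depends on }Y\text{ only through }Y^e.
\end{equation}
Suppose $Y$ is smooth and bounded with all its derivatives, and that $Y^e=0$ for $|x^e|<R_0$, $e\in\vP$. Then for $v\in\vD(H)$, see Appendix \ref{app:A},
\begin{equation}\label{eq:comm}
\begin{split}
2\Re\inp{(H-\lambda)v,D_Yv}={}&2\Re\inp{\nabla v,(\nabla Y)\nabla v}-\inp{\tfrac12\Delta\dv Y+Y\cdot\nabla V^{\lr}}_v\\
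&+\sum_e\vF_e(Y,v).
\end{split}
\end{equation}

\subsubsection{Localization to clusters}
For $c\in\vA$ and $\ell\ge R_0$ let $J_{c,\ell}=\prod_{e\notin c}\chi(|x^e|/\ell)$. Its support avoids the obstacles and singularities of all $e\notin c$. Hence $J_{c,\ell}$ maps $\vD(H)$ into $\vD(H_c)$, and by \eqref{eq:size}
\begin{equation}\label{eq:J}
\|(H_c-\lambda)J_{c,\ell}v\|\le\|(H-\lambda)v\|+C\ell^{\kappa-1}\|v\|_{H^1}.
\end{equation}

As in \cite[Section 2]{IS0} we multiply partitions of unity at several scales. Given $\ell_0,\dots,\ell_{N+1}\ge R_0$ with $\ell_{k+1}\ge b\ell_k$, the functions
\begin{equation}\label{eq:zeta}
\zeta(x)=\prod_{k=0}^{N+1}q_{c_k}(x/\ell_k),\qquad c_0,\dots,c_{N+1}\in\vA,
\end{equation}
sum to one. If $\zeta\ne0$, then $c_0\subset\dots\subset c_{N+1}$. Since $\dim\bE=N$, we can fix $k\le N$ with $c_k=c_{k+1}=:c$. Then
\begin{equation}\label{eq:gap}
|x^c|\le b\ell_k\ \text{ on }\supp\zeta,\qquad J_{c,\ell_{k+1}}=1\ \text{ near }\supp\zeta.
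\end{equation}

\section{The force in an almost stationary state}\label{sec:force}

\subsection{The main estimate}

Let $e\in\vP$ and $\rho\ge1$. We call a $C^1$ vector field $Y$ \emph{$\rho$-admissible} if it is supported in $\{\rho/2\le|x^e|\le2\rho\}$ and obeys $|Y|\le\rho$ and $|\nabla Y|\le1$. Let $\delta(\rho_0)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:force}
|\vF_e(Y,v)|\le\delta(\rho_0)\|v\|_\rho^2
\end{equation}
for all $e\in\vP$, $\rho\ge\rho_0$, $\rho$-admissible $Y$, $\lambda\le\Lambda$ and $v\in\vD(H)$. For a single $\rho$ the bound \eqref{eq:size} gives \eqref{eq:force} with the constant $C\rho^\kappa$. Let $\delta_n$ be the maximum of the corresponding functions for all $H^a$ with $1\le\dim\bE^a\le n$, and let $\delta_0=0$.

\begin{proposition}\label{prop:force}
Under Condition \ref{cond:A}, $\delta_N(\rho)\to0$ as $\rho\to\infty$. Under Condition \ref{cond:B}, $\delta_N(\rho)=O(\rho^{-10\kappa})$.
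\end{proposition}

We shall use \eqref{eq:force} in a localized form. For each $e$ choose a Whitney partition of unity $\{\psi_j\}$ on $\{x^e\ne0\}$. Thus $\supp\psi_j\subset B(x_j,\rho_j/8)$ with $\rho_j=|x_j^e|$, we have $|\nabla\psi_j|\le C/\rho_j$, and the balls $B_j=B(x_j,\rho_j/4)$ have bounded overlap. Suppose
\begin{equation}\label{eq:Y}
Y^e=0\ \text{ for }|x^e|<R,\qquad|\nabla Y^e|\le C.
\end{equation}
Then $\psi_jY^e=0$ unless $\rho_j\ge R/2$, and $e\otimes\psi_jY^e$ is a bounded multiple of a $\rho_j$-admissible field. Applying \eqref{eq:only} and \eqref{eq:force} to a smooth cut-off of $v$ supported in $B_j$, we obtain for every $\lambda\le\Lambda$
\begin{equation}\label{eq:local}
|\vF_e(\psi_jY,v)|\le C\delta(\rho_j)\int_{B_j}\big(|v|^2+|\nabla v|^2+\rho_j^2|(H-\lambda)v|^2\big)\d x .
\end{equation}

\subsection{A virial estimate}

The following lemma shows that clusters which are separated, but stay within a distance much smaller than the lifetime of the state, move slowly.

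\begin{lemma}\label{lem:slow}
Uniformly in $R_0\le R\le L\le T$, $\lambda\le\Lambda$ and $v\in\vD(H)$
\[
\sum_a\int_{|x|\le L}q_a(x/R)|p_av|^2\,\d x\le C\big(R^{-2}+\eta(R)+\delta(R/2)+LT^{\kappa-1}\big)\|v\|_T^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:r} there is $C_1$ with $r\le C_1L$ for $|x|\le L$. Fix a smooth non-decreasing function $h$ with $h(t)=t$ for $t\le C_1$ which is constant for large $t$, and put $Y=Lh(r/L)\nabla r$. Then $Y=\omega$ for $|x|\le L$, and $\nabla Y\ge0$ everywhere since $r$ is convex. Moreover $|Y|\le CL$, $|\partial^\alpha Y|\le C_\alpha R^{1-|\alpha|}$ for $\alpha\ne0$, and \eqref{eq:Y} holds.

By Lemma \ref{lem:Graf} the sum in question is at most $\inp{\nabla v,(\nabla Y)\nabla v}$, so it suffices to bound the other terms of \eqref{eq:comm}. The left-hand side is at most $CL\|(H-\lambda)v\|\|v\|_{H^1}\le C(L/T)\|v\|_T^2$ in absolute value. The multiplication operator is $O(R^{-2}+\eta(R))$. In $\vF_e$ we split
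\[
Y=\bar\chi(|x^e|/T)Y+\chi(|x^e|/T)Y.
\]
The first field obeys \eqref{eq:Y}, and only balls with $\rho_j\le2T$ contribute to it. Summing \eqref{eq:local} gives the bound $C\delta(R/2)\|v\|_T^2$. By \eqref{eq:size} the second field contributes at most $CLT^{\kappa-1}\|v\|_{H^1}^2$.
\end{proof}

\subsection{A restriction estimate}

\begin{lemma}\label{lem:restr}
Let $B$ be a self-adjoint operator on a separable Hilbert space $\mathcal K$, and let $\beta,k_0>0$. Suppose $w\in L^2(\R^d_y;\mathcal K)$ is in the domain of $\beta p_y^2+B$ and has Fourier transform supported in $\{|\xi|\le k_0\}$. Then for all $u\ge0$, $T>0$ and $\lambda\in\R$
\[
\int u(y)\|\nabla w(y)\|_{\mathcal K}^2\,\d y\le C\,T^{-1}\|u\|_{\res}\big(\|w\|^2+T^2\|(\beta p_y^2+B-\lambda)w\|^2\big),
\]
where $C$ depends only on $d$, $\beta$ and $k_0$.
\end{lemma}

\begin{proof}
By the spectral theorem we may take $\mathcal K=\C$ and $B\in\R$. Writing the Fourier integral in polar coordinates and using \eqref{eq:res}, we get
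\[
\|u^{1/2}\nabla w\|\le C\|u\|_{\res}^{1/2}\int_0^{k_0}k\,\|\hat w\|_{L^2(\{|\xi|=k\})}\,\d k.
\]
Now use the Cauchy--Schwarz inequality and
\[
\int_0^{k_0}\frac{k^2\,\d k}{1+T^2(\beta k^2+B-\lambda)^2}\le\frac{\pi k_0}{2\beta T}.\qedhere
\]
\end{proof}

\subsection{The induction step}

\begin{lemma}\label{lem:step}
Consider a system with $\dim\bE=n\ge1$. If $R\ge R_0\rho^\kappa$ and $R^{n+3}\le\rho$, then for all $\rho$-admissible $Y$, $\lambda\le\Lambda$ and $v\in\vD(H)$
\begin{equation}\label{eq:step}
\begin{split}
|\vF_e(Y,v)|\le C\rho^\kappa\Big[&\big(\rho^{2\kappa}R^{-1}+\eta(R)+\delta_{n-1}(R/2)\big)^{1/2}\\
&+\big(R^{d+n+1}\eta(\rho/2)\big)^{1/(2d)}\Big]\|v\|_\rho^2 .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step I: Localization.} Normalize $\|v\|_\rho=1$. We use \eqref{eq:zeta} with $\ell_k=\rho R^{k-n-2}$, $0\le k\le n+1$. Note that $\ell_0\ge R$. It suffices to bound $\vF_e(\zeta Y,v)$ for one $\zeta$ with $\zeta Y\ne0$. With $c$ and $k$ as in \eqref{eq:gap} put
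\[
L=b\ell_k,\qquad T=\rho^{-\kappa}\ell_{k+1},\qquad w=J_{c,\ell_{k+1}}v .
\]
Then $\vF_e(\zeta Y,v)=\vF_e(\zeta Y,w)$, and
\begin{equation}\label{eq:scales}
R\le L\le T\le\rho,\qquad LT^{\kappa-1}\le b\rho^{2\kappa}R^{-1},\qquad T\ge\rho^{1-\kappa}R^{-n-1}.
\end{equation}
From \eqref{eq:J} we get
\begin{equation}\label{eq:w}
\|w\|+T\|(H_c-\lambda)w\|\le C .
\end{equation}
Since $L<\rho/2$ we have $e\notin c$. Hence $e\notin\bE^c$ and $\dim\bE^c\le n-1$.

Next insert the partition of unity $\{q^c_a(x^c/R)\}_{a\subset c}$ of the subsystem $c$. For $c=a_{\min}$ it consists of the single function $1$. Fix $a\subset c$ and let
\[
\tilde\zeta=\zeta\,q_a^c(x^c/R),\qquad Z=\tilde\zeta Y^e,\qquad u=|U_e|1_{\{\rho/2\le|y|\le2\rho\}}.
\]
Then $|\nabla Z|\le C\rho/R$, $u\le C\rho^{\kappa-1}$ and $\|u\|_{\res}\le2\eta(\rho/2)$. By \eqref{eq:only} we may replace $\tilde\zeta Y$ by $f\otimes Z$ for \emph{any} $f\in\bE$ with $f\cdot e=1$. Let $\nabla_f$ be the $\R^d$-valued derivative given by $\xi\cdot\nabla_f=(f\otimes\xi)\cdot\nabla$. We obtain
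\begin{equation}\label{eq:I}
|\vF_e(\tilde\zeta Y,w)|\le C\rho^\kappa R^{-1}+2\rho\,I_f,\qquad I_f=\int\tilde\zeta\,u(x^e)\,|w|\,|\nabla_fw|\,\d x .
\end{equation}
The vector $f$ chosen below depends only on $e$, $a$ and $c$, so the constants are uniform.

\smallskip
\emph{Step II: Suppose $e$ is not orthogonal to $\bE^c\ominus\bE^a$.} Then we can choose $f\in\bE^c\ominus\bE^a$, and
\[
\rho I_f\le C\rho^\kappa\Big(\int_{|x^c|\le L}q_a^c(x^c/R)\,|\pi_ap^cw|^2\,\d x\Big)^{1/2}.
\]
After Fourier transformation in $x_c$ the operator $H_c-\lambda$ has the fibers $H^c-(\lambda-\xi_c^2)$. Since $\lambda-\xi_c^2\le\Lambda$, Lemma \ref{lem:slow} for $H^c$ applies uniformly in $\xi_c$. We integrate it over $\xi_c$ and use \eqref{eq:scales} and \eqref{eq:w}. This bounds $\rho I_f$ by the first term of \eqref{eq:step}. That term also dominates $\rho^\kappa R^{-1}$.

\smallskip
\emph{Step III: Suppose $e$ is orthogonal to $\bE^c\ominus\bE^a$.} Then $e=e'+e''$ with $e'\in\bE^a$ and $0\ne e''\perp\bE^c$. Put $z=x^{e'}$ and $y=x^{e''}$. Thus $x^e=y+z$, and $|z|\le bR$ on $\supp\tilde\zeta$. Choose $f=e''/|e''|^2$, so that $\nabla_f=\nabla_y$. We can write
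\[
H_c=|e''|^2p_y^2+B\quad\text{on }L^2(\R^d_y;\mathcal K),
\]
where $\mathcal K$ is the $L^2$ space of the variables orthogonal to $e''\otimes\R^d$. The operator $B$ is the sum of $H^c$ and a free kinetic energy, so it is bounded below.

Let $w_1=1_{(-\infty,\Lambda+1]}(H_c)w$. By \eqref{eq:w} we have $\|w-w_1\|_{H^1}\le C/T\le C/R$. Hence
\begin{equation}\label{eq:S}
\rho I_f\le C\rho^\kappa R^{-1}+C\rho^{(1+\kappa)/2}S^{1/2},\qquad S=\int_{|z|\le bR}u(y+z)|\nabla_yw_1|^2\,\d x .
\end{equation}
The state $w_1$ is spectrally localized in fixed bounded sets for both $p_y$ and $B$. In particular, for almost every $y$, the $H^1$ norm of $\nabla_yw_1(y)$ in the remaining variables is at most $C\|\nabla_yw_1(y)\|_{\mathcal K}$.

If $e'\ne0$, put $\tilde u=u*1_{\{|z|\le bR\}}$. By the H\"older and Sobolev inequalities
\[
\int_{|z|\le bR}u(y+z)|h(z)|^2\,\d z\le C\|u\|_{L^\infty}^{1-1/d}\,\tilde u(y)^{1/d}\,\|h\|^2_{H^1(\R^d)} .
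\]
If $e'=0$, put $\tilde u=u$. In both cases we conclude that
\begin{align*}
S&\le C\rho^{(\kappa-1)(1-1/d)}\int\tilde u(y)^{1/d}\|\nabla_yw_1(y)\|_{\mathcal K}^2\,\d y\\
&\le C\rho^{(\kappa-1)(1-1/d)}\Big(\int\tilde u(y)\|\nabla_yw_1(y)\|_{\mathcal K}^2\,\d y\Big)^{1/d}.
\end{align*}
Translation invariance of the norm gives $\|\tilde u\|_{\res}\le CR^d\eta(\rho/2)$. By Lemma \ref{lem:restr}, \eqref{eq:scales} and \eqref{eq:w} the last integral is therefore at most $C\rho^{\kappa-1}R^{d+n+1}\eta(\rho/2)$. Thus
\[
S\le C\rho^{\kappa-1}\big(R^{d+n+1}\eta(\rho/2)\big)^{1/d},
\]
and \eqref{eq:step} follows from \eqref{eq:I} and \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:force}]
We use induction on $n\le N$, applying Lemma \ref{lem:step} to the subsystems of dimension $n$. Under Condition \ref{cond:A} it gives for each fixed $R\ge R_0$
\[
\limsup_{\rho\to\infty}\delta_n(\rho)\le C\big(R^{-1}+\eta(R)+\delta_{n-1}(R/2)\big)^{1/2},
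\]
and we let $R\to\infty$.

Under Condition \ref{cond:B} put $\sigma=\theta/(2(d+N+1))$ and $\theta_n=\theta(\sigma/4)^n$, so that $\theta_N=10\kappa$. Suppose $\delta_{n-1}(\rho)=O(\rho^{-\theta_{n-1}})$. For large $\rho$ we may take $R=\rho^\sigma$. The constant in \eqref{eq:step} is then at most
\[
C\rho^{2\kappa-2\theta_n}+C\rho^{\kappa-\theta/(4d)}\le C\rho^{-\theta_n},
\]
since $2\kappa\le\theta_n$ and $\theta/(4d)\ge2\theta_n$. Hence $\delta_n(\rho)=O(\rho^{-\theta_n})$.
\end{proof}

\section{Decay of eigenstates}\label{sec:decay}

We now prove Theorem \ref{thm:main}. The outline is that of \cite{FH}, with Proposition \ref{prop:force} taking over the role of the compactness of $y\cdot\nabla V_e$. Write
\[
D=D_\omega,\qquad K(v)=\inp{\nabla v,(\nabla\omega)\nabla v}\ge0,
\]
and let $o_R(1)$ denote quantities that tend to zero as $R\to\infty$.

\subsection{Kinetic energy and the set of thresholds}

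Suppose a compact set $I'$ contains no eigenvalue of $H^c$. Then for all $L,\epsilon>0$ there is $C_{L,\epsilon}$ such that
\begin{equation}\label{eq:compact}
\|1_{\{|x^c|\le L\}}h\|\le\epsilon\|h\|+C_{L,\epsilon}\|(H^c-\mu)h\|,\qquad\mu\in I',\ h\in\vD(H^c).
\end{equation}
Indeed, a normalized sequence violating this would have a weak limit point which is an eigenstate, and which is non-zero by Rellich's compactness theorem. The next lemma is a version of the kinetic part of the usual Mourre estimate.

\begin{lemma}\label{lem:kinetic}
Let $I$ be a compact set disjoint from $\overline{\vT}$. There exist $C_0$ independent of $R$, and $C_R$, such that for all $\lambda\in I$ and $v\in\vD(H)$
\[
\|v\|^2\le C_0K(v)+C_R\|(H-\lambda)v\|^2+C_0\|1_{\{|x|\le C_R\}}v\|^2 .
\]
\end{lemma}

\begin{proof}
Let $2\vartheta=\operatorname{dist}(I,\vT)$ and $\epsilon>0$. We use \eqref{eq:zeta} with $\ell_0=bR$ and choose $\ell_{k+1}\ge2b\ell_k$ successively below. Consider one $\zeta$ with its $c$ and $k$. If $c=a_{\max}$, then $\|\zeta v\|\le\|1_{\{|x|\le b\ell_N\}}v\|$.

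Otherwise put $J=J_{c,\ell_{k+1}}$, and split $Jv$ according to whether $p_c^2>\vartheta$ or $p_c^2\le\vartheta$. To the second part we apply \eqref{eq:compact} fiberwise, with $\mu=\lambda-\xi_c^2$. By \eqref{eq:gap} this gives
\[
\|\zeta v\|\le\vartheta^{-1/2}\|p_cJv\|+\epsilon\|v\|+C_{b\ell_k,\epsilon}\|(H_c-\lambda)Jv\| .
\]
On $\supp J$ we have $q_a(x/R)=0$ unless $a\subset c$, and so $\nabla\omega\ge\pi_c$ there. Thus $\|Jp_cv\|^2\le K(v)$. Using \eqref{eq:J} and taking $\ell_{k+1}$ large, depending on $\ell_k$ and $\epsilon$, we get
\[
\|\zeta v\|\le\vartheta^{-1/2}K(v)^{1/2}+2\epsilon\|v\|+C_R\|(H-\lambda)v\|.
\]
The number of functions $\zeta$ is independent of $R$ and $\epsilon$. We sum over them and fix $\epsilon$ small.
\end{proof}

Suppose $v\in\vD(H)$ and $\inp{x}(H-\lambda)v\in L^2$. Apply \eqref{eq:comm} to $Y=\bar\chi(|x|/n)\omega$. These fields obey \eqref{eq:Y} uniformly in $n$. Since $\delta$ is bounded, \eqref{eq:local} allows us to let $n\to\infty$ by dominated convergence. The result is
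\begin{equation}\label{eq:virial}
\begin{split}
2\Re\inp{(H-\lambda)v,Dv}={}&2K(v)-\inp{\tfrac12\Delta\dv\omega+\omega\cdot\nabla V^{\lr}}_v\\
&+\sum_{e}\sum_{j}\vF_e(\psi_j\omega,v).
\end{split}
\end{equation}
The multiplication operator appearing here has norm $o_R(1)$.

\begin{proof}[Proof of Theorem \ref{thm:main} (\ref{it:1})]
By induction on $N$ we may assume the assertion for all proper subsystems. Then $\vT$ is closed and countable. Let $I$ be compact and disjoint from $\vT$. If $H\phi=\lambda\phi$ with $\lambda\in I$, then \eqref{eq:virial}, \eqref{eq:local} and Proposition \ref{prop:force} give $K(\phi)\le o_R(1)\|\phi\|^2$. For $R$ large Lemma \ref{lem:kinetic} yields $\|\phi\|^2\le2C_0\|1_{\{|x|\le C_R\}}\phi\|^2$. By local compactness this excludes an infinite orthonormal sequence of such eigenstates.
\end{proof}

\subsection{Exponential decay}\label{subsec:exp}

Let $H\phi=E\phi$. We use the standard fact that $v=\e^F\phi$ belongs to $\vD(H)$ whenever $v\in L^2$ and $F$ is smooth with bounded first and second derivatives, cf.\ \cite[Appendix A]{IS0}. In that case
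\begin{equation}\label{eq:conj}
(H-E-|\nabla F|^2)v=-2D_{\nabla F}v,\qquad\inp{H}_v=\inp{E+|\nabla F|^2}_v .
\end{equation}

Assume $\alpha_0<\infty$ and, for a contradiction, that $\lambda_0=E+\alpha_0^2\notin\vT$. For $\gamma,\mu\in(0,1]$ put
\[
\alpha=\max\{0,\alpha_0-\gamma/2\},\qquad F=\alpha r+\frac{\gamma r}{1+\mu r},\qquad v=\frac{\e^F\phi}{\|\e^F\phi\|}.
\]
With primes denoting derivatives in $r$, let $g=F'/r$. Then $\nabla F=g\omega$, and
\begin{equation}\label{eq:g}
0<g\le C/r,\qquad|rg'|+|r^2g''|\le Cg,\qquad|rF''|+|F'-\alpha_0|\le C\gamma .
\end{equation}
Here and below $C$ is independent of $R,\gamma,\mu$, and the bounds $o_R(1)$ are uniform in $\gamma,\mu$. By \eqref{eq:conj} we have $\|v\|_{H^1}\le C$ and
\begin{equation}\label{eq:v}
(H-E-|\nabla F|^2)v=-(2gD+\omega\cdot\nabla g)v .
\end{equation}
Moreover $\inp{x}(H-E)v\in L^2$. If $\alpha>0$ this holds because $\alpha<\alpha_0$, and if $\alpha=0$ because $F'=O(r^{-2})$ for fixed $\mu$.

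With $G=\|g^{1/2}Dv\|^2$, an integration by parts gives
\[
2\Re\inp{(H-E)v,Dv}=-4G+\inp{(\omega\cdot\nabla)^2g-\omega\cdot\nabla|\nabla F|^2}_v .
\]
By \eqref{eq:r} and \eqref{eq:g} we have $|(\omega\cdot\nabla)^2g|\le C/R$. The convexity of $r$ gives $\omega\cdot\nabla|\nabla r|^2\ge0$, and hence $\omega\cdot\nabla|\nabla F|^2\ge-C\gamma$. So \eqref{eq:virial} implies
\begin{equation}\label{eq:KG}
2K(v)+4G\le C\gamma+o_R(1)+\sum_{e}\sum_{j}|\vF_e(\psi_j\omega,v)| .
\end{equation}

Only terms with $\rho_j\ge R/2$ occur, and we estimate them in two ways. On $B_j$ the functions $r$ and $g$ are comparable to their values at $x_j$. Put
\[
t_j=\rho_j^2\,g(x_j),\qquad n_j=\int_{B_j}\big(|v|^2+|\nabla v|^2+g|Dv|^2\big)\d x ,
\]
and note that $\sum_jn_j\le C(1+G)$. First we use \eqref{eq:local} at the energy $\lambda_j=E+|\nabla F(x_j)|^2$, which is bounded uniformly in all parameters. Since $|\nabla|\nabla F|^2|\le Cg$, \eqref{eq:v} gives $|(H-\lambda_j)v|\le Cg(\rho_j|v|+|Dv|)$ on $B_j$. Therefore
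\begin{equation}\label{eq:first}
|\vF_e(\psi_j\omega,v)|\le C\delta(\rho_j)(1+t_j)^2n_j .
\end{equation}
Secondly we use
\[
\dv(\psi_j\omega|v|^2)=2\psi_j\Re(\bar vDv)+(\omega\cdot\nabla\psi_j)|v|^2,
\]
together with \eqref{eq:size} and $|\omega|\le Cr\le C/g$. This gives
\begin{equation}\label{eq:second}
|\vF_e(\psi_j\omega,v)|\le C\rho_j^\kappa\big(t_j^{-1/2}+t_j^{-1}\big)n_j .
\end{equation}
Given $\tau\ge1$, we apply \eqref{eq:first} if $t_j\le\tau\rho_j^{2\kappa}$ and \eqref{eq:second} otherwise. The sum in \eqref{eq:KG} is then at most
\[
C\Big(\tau^2\sup_{\rho\ge R/2}\rho^{4\kappa}\delta(\rho)+\tau^{-1/2}\Big)(1+G).
\]
By Proposition \ref{prop:force} this is $o_R(1)(1+G)$ if $\tau\to\infty$ slowly with $R$. We conclude that for large $R$
\begin{equation}\label{eq:KG2}
K(v)+G\le C\gamma+o_R(1).
\end{equation}

Take $C_0$ from Lemma \ref{lem:kinetic} with $I=\{\lambda_0\}$, and fix $R$ so that $C_0o_R(1)\le1/2$ in \eqref{eq:KG2}. Now let $\mu\to0$. Since $\alpha+\gamma>\alpha_0$ we have $\|\e^F\phi\|\to\infty$, so $v\to0$ in $H^1$ on bounded sets. At infinity $g\to0$ uniformly in $\mu$, and $|\nabla r|\to1$. As $G$ stays bounded, \eqref{eq:g} and \eqref{eq:v} give $\limsup\|(H-\lambda_0)v\|\le C\gamma$. Lemma \ref{lem:kinetic} then yields
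\[
1\le\tfrac12+C\gamma+CC_R\gamma^2,
\]
which is false for small $\gamma$. This proves the first part of Theorem \ref{thm:main} (\ref{it:2}).

\subsection{Super-exponential decay}

Suppose $\alpha_0=\infty$. For the potentials of \cite{IS1,AIIS} it is known that $\phi$ then has bounded support. We give a Carleman argument covering our tails. The weight is built from a homogeneous function of the type introduced by Yafaev \cite{Ya}.

Let $m$ be the Minkowski functional of the smooth convex body $\{r_1\le r_1(0)+1\}$. It is convex, homogeneous of degree one and smooth off the origin, with $m\asymp|x|$ and $|\nabla m|\asymp1$. Since $\nabla m(x)$ is parallel to $\omega_1(x/m(x))$,
\begin{equation}\label{eq:m}
(\nabla m)^e=0\quad\text{if }|x^e|<m(x).
\end{equation}
Let $h(t)=t-t^{3/4}$. Fix $\nu\ge8R_0$ so that $h'\ge1/2$ on $[\nu/8,\infty)$. For $\tau\ge1$ put
\[
F=\tau h(m),\qquad v=\chi(m/\nu)\e^F\phi,\qquad Y=\chi(4m/\nu)\nabla F.
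\]
By \eqref{eq:m} the formula \eqref{eq:comm} applies to $Y$, and $Y=\nabla F$ near $\supp v$. We have
\[
(H-E-|\nabla F|^2+2D_Y)v=f:=\e^F[H,\chi(m/\nu)]\phi,\qquad\|f\|\le C\e^{\tau h(\nu)}.
\]
Let $W_\infty=\sum_e\chi(|x^e|/m)W_e(x^e)$, which is $O(m^{\kappa-1})$. By \eqref{eq:m} the field $\bar\chi(|x^e|/m)Y$ has vanishing $e$-component. Arguing as for \eqref{eq:only} we get
\[
\Big|\sum_e\int W_e(x^e)\dv(Y|v|^2)\,\d x-2\Re\inp{W_\infty v,D_Yv}\Big|\le C\tau\inp{m^{\kappa-2}}_v .
\]
On $\supp v$ we have $\nabla^2F\ge\tau h''(m)\nabla m\otimes\nabla m\ge0$ and $|\Delta^2F|\le C\tau m^{-3}$. Hence \eqref{eq:comm} gives
\[
\inp{Y\cdot\nabla|\nabla F|^2}_v+4\|D_Yv\|^2\le2\Re\inp{f-W_\infty v,D_Yv}+C\tau\inp{m^{\kappa-2}}_v .
\]
Here $Y\cdot\nabla|\nabla F|^2=2\nabla F\cdot(\nabla^2F)\nabla F\ge c\tau^3m^{-5/4}$ with $c>0$. Since $2\kappa-2<-5/4$, we obtain for all large $\tau$
\[
\tau^3\inp{m^{-5/4}}_v\le C\|f\|^2\le C\e^{2\tau h(\nu)}.
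\]
Letting $\tau\to\infty$ shows that $\phi=0$ where $m>\nu$. This completes the proof of Theorem \ref{thm:main} (\ref{it:2}).

\begin{proof}[Proof of Theorem \ref{thm:main} (\ref{it:3})]
By induction on $N$ we have $\vT\subset(-\infty,0]$. By (\ref{it:2}) an eigenstate with $E>0$ therefore has $\alpha_0=\infty$ and bounded support. By hypothesis it is zero.
\end{proof}

\section{Resolvent bound}\label{sec:LAP}

In this section we assume Condition \ref{cond:B} and prove Theorem \ref{thm:LAP}. Note that $0<\kappa<1/100$. We use Mourre's differential inequality \cite{Mo} with a regularized commutator, as in \cite{ABG,Ta}. The regularization error is not small in norm, and we control it by Proposition \ref{prop:force}. Throughout, $\lambda\in I$, $R\ge bR_0$ and $\|v\|_H=\|v\|+\|Hv\|$. Constants $C$ may now depend on $R$.

\subsection{A regularized commutator}

On $\vD_1=\{v\mid\inp{x}v\in\vD(H)\}$ define the Hermitian form
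\[
M(v',v)=\inp{Hv',Dv}+\inp{Dv',Hv}.
\]
Its diagonal is given by \eqref{eq:virial}. For $s\ge1$ let $W_{e,s}$ be the convolution of $\bar\chi(|\cdot|/s)W_e$ with a standard mollifier of radius $s^{-2}$, and put
\[
M_s=2p\cdot(\nabla\omega)p-\tfrac12\Delta\dv\omega-\sum_e\omega^e\cdot(\nabla W_{e,s})(x^e).
\]

\begin{lemma}\label{lem:M}
The operator $M_s$ is symmetric on $\vD(H)$. If $R$ is fixed sufficiently large, there is $c>0$ such that for all large $s$
\begin{subequations}
\begin{align}
\|M_sv\|&\le Cs^3\|v\|_H,\label{eq:M1}\\
\inp{M_s}_v&\ge c\|v\|^2-Cs^2\|(H-\lambda)v\|^2\label{eq:M2}
\end{align}
for $v\in\vD(H)$, and
\begin{align}
|M(v,v)-\inp{M_s}_v|&\le Cs^{-\kappa}\|v\|_H^2+C\|\inp{x}^{1-5\kappa}(H-\lambda)v\|^2,\label{eq:M3}\\
|\inp{M_sv',Dv}+\inp{Dv',M_sv}|&\le Cs^6\|v'\|_{H^1}\|v\|_{H^1}\label{eq:M4}
\end{align}
\end{subequations}
for $v,v'\in\vD_1$.
\end{lemma}

\begin{proof}
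Put $\tilde q_a=q_a(bx/R)$ and $J_a=J_{a,R/b}$, so that $J_a=1$ near $\supp\tilde q_a$. The operators $p_a^2$ and $H^a$ commute, and $H^a$ is bounded below. So \eqref{eq:J} gives
\begin{equation}\label{eq:tang}
\|p_a^2J_av\|\le C\|v\|_H .
\end{equation}
On $\supp\tilde q_a$ we have $|x^a|<R$, whence $\nabla\omega=\pi_a(\nabla\omega)\pi_a$ there. By \eqref{eq:tang} the operator $p\cdot(\nabla\omega)p=\sum_ap_a\cdot(\nabla\omega)p_a\tilde q_a$ is therefore $H$-bounded. The last term of $M_s$ is $O(s^3)$, and \eqref{eq:M1} follows. By Lemma \ref{lem:Graf} (\ref{it:bdd}) the derivative $\omega\cdot\nabla$ of each coefficient of $M_s$ is $O(s^6)$. This gives \eqref{eq:M4}, see Appendix \ref{app:A}.

Next we remove the mollifier. We can write $\bar\chi(|\cdot|/s)W_e-W_{e,s}=\dv_y\Gamma$, where $|\Gamma|\le Cs^{-2}$ and $\supp\Gamma\subset\{|y|\le2s\}$. If $\tilde q_a\omega^e\ne0$, then $e\notin a$, and we can pick $f_a\perp\bE^a$ with $f_a\cdot e=1$. Arguing as for \eqref{eq:only} and integrating by parts,
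\[
\int(\dv_y\Gamma)(x^e)\dv\big(e\otimes\tilde q_a\omega^e|v|^2\big)\d x=-\int\Gamma(x^e)\cdot\nabla_{f_a}\Big(\nabla_{f_a}\cdot\big(\tilde q_a\omega^e|J_av|^2\big)\Big)\d x.
\]
By \eqref{eq:tang} this is $O(s^{-1})\|v\|_H^2$. Moving the cut-off $\bar\chi_s=\bar\chi(|x^e|/s)$ from the potential to the vector field costs $O(s^{\kappa-1})\|v\|^2$. Hence
\begin{equation}\label{eq:Ms}
\begin{split}
\inp{M_s}_v={}&2K(v)-\tfrac12\inp{\Delta\dv\omega}_v-\sum_e\inp{\bar\chi_s\,\omega^e\cdot\nabla V_e^{\lr}}_v\\
&+\sum_{e}\sum_j\vF_e(\psi_j\bar\chi_s\omega,v)+O(s^{\kappa-1})\|v\|_H^2 .
\end{split}
\end{equation}

The fields $\bar\chi_s\omega$ obey \eqref{eq:Y} uniformly in $s$ and $R$. By \eqref{eq:local} the three middle terms of \eqref{eq:Ms} are thus bounded by $o_R(1)\|v\|_s^2$, uniformly in $s$. Now \eqref{eq:M2} follows from Lemma \ref{lem:kinetic}, whose last term we absorb by \eqref{eq:compact} with $c=a_{\max}$.

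Finally subtract \eqref{eq:Ms} from \eqref{eq:virial}. The long-range terms leave $O(\eta(s/2))\|v\|^2$. The remaining forces involve only balls with $\rho_j\ge s/4$. For these $\delta(\rho_j)\le Cs^{-10\kappa}$, and $\delta(\rho_j)\rho_j^2\le C\inp{x}^{2-10\kappa}$ on $B_j$. So \eqref{eq:local} gives \eqref{eq:M3}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LAP}}

By taking adjoints it suffices to treat $z=\lambda+\i\nu$ with $0<\nu\le1$. For $0<\epsilon\le\epsilon_0$, with $\epsilon_0$ small and independent of $z$, put
\[
Q_\epsilon=\int_0^\epsilon M_{t^{-\kappa}}\,\d t,\qquad P_\epsilon=H-\i Q_\epsilon-z,\qquad h=\epsilon+\nu.
\]
By \eqref{eq:M1}, $\|Q_\epsilon v\|\le C\epsilon^{1-3\kappa}\|v\|_H$. So $P_\epsilon$ is closed on $\vD(H)$, with adjoint $H+\i Q_\epsilon-\bar z$. If $P_\epsilon v=f$, then
\[
\|(H-\lambda)v\|\le C\|f\|+C(\nu+\epsilon^{1-3\kappa})\|v\|,
\]
and by \eqref{eq:M2}
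\[
-\Im\inp{v,f}\ge(c\epsilon+\nu)\|v\|^2-C\epsilon^{1-2\kappa}\|(H-\lambda)v\|^2.
\]
Together these bounds give
\begin{equation}\label{eq:quad}
h\|v\|_H^2\le C\big(|\inp{v,f}|+\|f\|^2\big).
\end{equation}
The same holds for $P_\epsilon^*$. Hence $P_\epsilon$ is invertible and $\|v\|_H\le Ch^{-1}\|f\|$. The commutators of $P_\epsilon$ with the weights $\inp{x}/(1+\mu\inp{x})$ are first order operators with uniformly bounded coefficients. Letting $\mu\to0$ we therefore also get
\begin{equation}\label{eq:weight}
\|\inp{x}v\|_H\le Ch^{-1}\big(\|\inp{x}f\|+\|v\|_H\big).
\end{equation}

Let $\Phi(\epsilon)=1+\|\inp{x}^{-1}P_\epsilon^{-1}\inp{x}^{-1}\|$. Take $f,f'$ with $\|\inp{x}f\|,\|\inp{x}f'\|\le1$, and put $v=P_\epsilon^{-1}f$ and $v'=(P_\epsilon^*)^{-1}f'$. By \eqref{eq:quad} and \eqref{eq:weight}, $v\in\vD_1$ and
\[
\|v\|_H+h\|\inp{x}v\|_H\le C(\Phi/h)^{1/2}.
\]
The vector $w=(H-\lambda)v-f=\i(\nu+Q_\epsilon)v$ consequently obeys
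\[
\|w\|+h\|\inp{x}w\|\le Ch^{1-3\kappa}(\Phi/h)^{1/2}.
\]
By interpolation $\|\inp{x}^{1-5\kappa}w\|^2\le Ch^{4\kappa-1}\Phi$. With $s=\epsilon^{-\kappa}$ the right-hand side of \eqref{eq:M3} is thus at most $C\epsilon^{\kappa^2-1}\Phi$. The same is true for $v'$, and by polarization
\begin{equation}\label{eq:diff}
|M(v',v)-\inp{v',M_sv}|\le C\epsilon^{\kappa^2-1}\Phi .
\end{equation}
On the other hand, since $D$ is skew-symmetric, the equations for $v$ and $v'$ give
\[
M(v',v)=\inp{f',Dv}+\inp{Dv',f}+\i\big(\inp{Q_\epsilon v',Dv}+\inp{Dv',Q_\epsilon v}\big).
\]
By \eqref{eq:M4} this is bounded by $C(\Phi/\epsilon)^{1/2}+C\epsilon^{-6\kappa}\Phi$. Combining with \eqref{eq:diff} we arrive at
\[
\Big|\frac{\d}{\d\epsilon}\inp{f',P_\epsilon^{-1}f}\Big|=|\inp{v',M_sv}|\le C\epsilon^{\kappa^2-1}\Phi(\epsilon).
\]
The coefficient is integrable at zero, and $\Phi(\epsilon_0)\le C$. By Gronwall's inequality $\Phi$ is bounded uniformly in $\epsilon$ and $z$. Letting $\epsilon\to0$ proves the resolvent bound.

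It follows that $H$ is absolutely continuous outside $\vT\cup\sigma_{\pp}(H)$, see \cite[Section XIII.6]{RS}. This set is closed and countable by Theorem \ref{thm:main}, so it supports no singular continuous measure. \qed

\appendix

\section{}\label{app:A}

Here we justify \eqref{eq:comm} and \eqref{eq:M4}. As in \cite[Appendix A]{IS0} we use the flow $\Psi_t$ of the vector field $Y$, which avoids any regularity assumption on $\partial\Omega$. The flow leaves $x^e$ unchanged when $|x^e|<R_0$. Hence it preserves $\Omega$ and the functions $V_e^{\si}(x^e)$. The unitary group
\[
S_tv=(\det\nabla\Psi_t)^{1/2}\,v\circ\Psi_t
\]
has generator $D_Y$ and restricts to a strongly continuous group on $H^1_0(\Omega)$.

Let $\mathfrak q$ be a bounded Hermitian form on $H_0^1(\Omega)$, represented on $\vD(H)$ by an operator $A$ with values in $L^2$. Put $\mathfrak q_t(v',v)=\mathfrak q(S_tv',S_tv)$. For $v,v'\in\vD(H)\cap\vD(D_Y)$ we have
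\[
(\mathfrak q_t-\mathfrak q)(v',S_{-t}v)=\inp{S_tv',Av}-\inp{Av',S_{-t}v},
\]
and therefore
\begin{equation}\label{eq:lim}
\inp{Av',D_Yv}+\inp{D_Yv',Av}=\lim_{t\to0}t^{-1}(\mathfrak q_t-\mathfrak q)(v',S_{-t}v).
\end{equation}

For \eqref{eq:comm} take $A=-\Delta+\sum_eV_e^{\si}(x^e)$, and note that $H_0^1(\Omega)\subset\vD(D_Y)$ as $Y$ is bounded. The singular potentials cancel in $\mathfrak q_t-\mathfrak q$. A change of variables shows that $\mathfrak q_t$ is differentiable at $t=0$ in the norm of forms on $H^1_0(\Omega)$, with derivative
\[
v\mapsto2\Re\inp{\nabla v,(\nabla Y)\nabla v}-\tfrac12\inp{\Delta\dv Y}_v .
\]
For the bounded potentials we have directly $2\Re\inp{W_ev,D_Yv}=\int W_e\dv(Y|v|^2)\,\d x$, and we integrate by parts in the long-range term.

For \eqref{eq:M4} take $Y=\omega$ and $A=M_s$. All derivatives of $\omega$ are bounded, so the statements on $S_t$ remain valid, and $\vD_1\subset\vD(D)$. The coefficients of $M_s$ and their derivatives along $\omega$ are $O(s^6)$. A change of variables thus shows that $\mathfrak q_t-\mathfrak q$ has norm $O(s^6|t|)$ on $H^1_0(\Omega)$ for $|t|\le1$. Now \eqref{eq:lim} gives \eqref{eq:M4}.

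\section{}\label{app:B}

Here we deduce Corollary \ref{cor:main}. Since $d\ge2$, a Coulomb term splits into a singular part of the required kind and a long-range part contributing $O(\rho^{-1})$ to $\eta(\rho)$. The potential is locally bounded on $\{x\in\Omega^a\mid x^e\ne0\text{ for all }e\in a\}$. This set is mapped into itself by $x\mapsto tx$ for $t\ge1$, so it has no bounded component. Thus the unique continuation property holds.

It remains to estimate $U_\rho=U1_{\{\rho\le|y|\le2\rho\}}$. Let $p_d=(d+1)/2$. If $U\in L^{p_d}$, then $\|U_\rho\|_{\res}\to0$ by \eqref{eq:ST}. If $U\in L^p$ with $p<p_d$, and \eqref{eq:size} holds with $\kappa\le1/2$, then
\[
\|U_\rho\|_{\res}\le C\|U\|_{L^p}^{p/p_d}\|U_\rho\|_{L^\infty}^{1-p/p_d}\le C\rho^{-\theta},\qquad\theta=\tfrac12(1-p/p_d).
\]
We take $\kappa$ from Condition \ref{cond:B} with this $\theta$.

For radial $W$, Barcel\'o, Ruiz and Vega \cite{BRV} (see also \cite{FS}) proved for $z\notin[0,\infty)$
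\[
\big\||W|^{1/2}(-\Delta-z)^{-1}|W|^{1/2}\big\|\le C|z|^{-1/2}\sup_{t>0}\int_t^\infty\frac{|W(s)|\,s}{\sqrt{s^2-t^2}}\,\d s .
\]
Taking imaginary parts and letting $z\to k^2+\i0$, we see that $\|W\|_{\res}$ is bounded by a constant times the supremum. For radial $U$ this gives
\[
\|U_\rho\|_{\res}^2\le C\rho\|U_\rho\|_{L^\infty}\int_\rho^{2\rho}|U(s)|\,\d s\le C\rho^{\kappa+1-d/p}\|U_\rho\|_{L^p(\R^d)} .
\]
For $p=d$ and $\kappa=0$ we obtain Condition \ref{cond:A}. For $p<d$ we obtain Condition \ref{cond:B} with $\theta=\min\{1,(d/p-1)/4\}$. The corollary now follows from Theorems \ref{thm:main} and \ref{thm:LAP}.

\begin{thebibliography}{AIIS}

\bibitem[AIIS]{AIIS} T. Adachi, K. Itakura, K. Ito, E. Skibsted, \emph{New methods in spectral theory of $N$-body Schr\"odinger operators}, Rev. Math. Phys. \textbf{33} (2021); arXiv:1804.07874.

\bibitem[AH]{AH} S. Agmon, L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. \textbf{30} (1976), 1--38.

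\bibitem[ABG]{ABG} W. O. Amrein, A. Boutet de Monvel, V. Georgescu, \emph{$C_0$-groups, commutator methods and spectral theory of $N$-body Hamiltonians}, Birkh\"auser, 1996.

\bibitem[BRV]{BRV} J. A. Barcel\'o, A. Ruiz, L. Vega, \emph{Weighted estimates for the Helmholtz equation and some applications}, J. Funct. Anal. \textbf{150} (1997), 356--382.

\bibitem[De]{De} J. Derezi\'nski, \emph{Asymptotic completeness of long-range $N$-body quantum systems}, Ann. of Math. \textbf{138} (1993), 427--476.

\bibitem[FS]{FS} R. L. Frank, B. Simon, \emph{Eigenvalue bounds for Schr\"odinger operators with complex potentials. II}, J. Spectr. Theory \textbf{7} (2017), 633--658.

\bibitem[FH]{FH} R. Froese, I. Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. \textbf{87} (1982), 429--447.

\bibitem[GS]{GS} M. Goldberg, W. Schlag, \emph{A limiting absorption principle for the three-dimensional Schr\"odinger equation with $L^p$ potentials}, Int. Math. Res. Not. (2004), 4049--4071.

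\bibitem[Gra]{Gra} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. \textbf{132} (1990), 73--101.

\bibitem[Gri]{Gri} M. Griesemer, \emph{$N$-body quantum systems with singular potentials}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{69} (1998), 135--187.

\bibitem[IJ]{IJ} A. D. Ionescu, D. Jerison, \emph{On the absence of positive eigenvalues of Schr\"odinger operators with rough potentials}, Geom. Funct. Anal. \textbf{13} (2003), 1029--1081.

\bibitem[ISc]{ISc} A. D. Ionescu, W. Schlag, \emph{Agmon--Kato--Kuroda theorems for a large class of perturbations}, Duke Math. J. \textbf{131} (2006), 397--440.

\bibitem[IS0]{IS0} K. Ito, E. Skibsted, \emph{Absence of positive eigenvalues for hard-core $N$-body systems}, preprint (2012), arXiv:1207.7190.

\bibitem[IS1]{IS1} K. Ito, E. Skibsted, \emph{Absence of positive eigenvalues for hard-core $N$-body systems}, Ann. Henri Poincar\'e \textbf{15} (2014), 2379--2408.

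\bibitem[Ka]{Ka} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. \textbf{12} (1959), 403--425.

\bibitem[KT]{KT} H. Koch, D. Tataru, \emph{Carleman estimates and absence of embedded eigenvalues}, Comm. Math. Phys. \textbf{267} (2006), 419--449.

\bibitem[Mo]{Mo} E. Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. \textbf{78} (1981), 391--408.

\bibitem[PSS]{PSS} P. Perry, I. M. Sigal, B. Simon, \emph{Spectral analysis of $N$-body Schr\"odinger operators}, Ann. of Math. \textbf{114} (1981), 519--567.

\bibitem[RS]{RS} M. Reed, B. Simon, \emph{Methods of modern mathematical physics IV}, Academic Press, 1978.

\bibitem[St]{St} E. M. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.

\bibitem[Ta]{Ta} H. Tamura, \emph{Principle of limiting absorption for $N$-body Schr\"odinger operators}, Lett. Math. Phys. \textbf{17} (1989), 31--36.

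\bibitem[Ya]{Ya} D. Yafaev, \emph{Radiation conditions and scattering theory for $N$-particle Hamiltonians}, Comm. Math. Phys. \textbf{154} (1993), 523--554.

\end{thebibliography}

\end{document}
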